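\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\title[Exactness of the Gromov--Wasserstein relaxation]{Exactness of the Gromov--Wasserstein relaxation and Bernstein functions of two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gromov--Wasserstein problem relaxes the matching of two point clouds from permutations to doubly stochastic matrices. We determine all continuous losses for which this relaxation is exact in every Euclidean space. Up to terms that depend on one cloud only, they are the negatives of the Bernstein functions of order $2$. Hence concavity of the energy, which was known to be sufficient, is also necessary. For the $p$-Gromov--Wasserstein distance in a fixed dimension $d\geq 2$, we prove that the relaxation is exact if and only if $p=2$. We also characterize the losses that always admit an extremal solution in the fused problem with several marginals.
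\end{abstract}

\keywords{Gromov--Wasserstein distance; Gromov--Monge distance; Quadratic assignment; Positive definite independent kernels; Bernstein functions of several variables}
\subjclass[2020]{49Q22; 42A82; 43A35; 90C20; 90C27}

\maketitle
\tableofcontents

\section{Introduction}

A basic fact of optimal transport is that, between two uniform measures on $N$ points, nothing is gained by splitting mass. The cost is linear, and by the theorem of Birkhoff the vertices of the set of doubly stochastic matrices are the permutations.

To compare clouds $x_1,\ldots,x_N$ and $y_1,\ldots,y_N$ up to isometry, one uses a quadratic cost instead. The Gromov--Wasserstein problem \cite{Memoli,PCS,Sturm} with loss $L:[0,\infty)^2\to\R$ is the minimization of
\begin{equation}\label{objective}
\sum_{i,j,k,l}L(\|x_i-x_k\|^2,\|y_j-y_l\|^2)\,P_{ij}P_{kl}
\end{equation}
over the doubly stochastic matrices $P$. The loss $|\sqrt s-\sqrt t|^p$ gives the distance of M\'emoli. The minimum over permutations is a quadratic assignment problem, also called the Gromov--Monge problem. The question that we address is: for which losses do the two minima always agree? We call such losses exact.

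Concavity of \eqref{objective} is sufficient. It holds for the quadratic loss when the distances are of negative type, and this has been used in graph matching \cite{MaronLipman}, for the bilinear relaxation \cite{Sejourne}, and in the comparison of the two problems by M\'emoli and Needham \cite{MemoliNeedham}. A recent note of Vayer \cite{Vayer} asks under what conditions optimal plans are supported on permutations. It develops the concavity criterion, and gives two $4\times4$ matrices, not of negative type, for which no permutation is optimal. To our knowledge no converse was available, and for Euclidean clouds the question was undecided even for the distances of M\'emoli with $p\neq2$.

The difficulty is that a function which is not concave may very well attain its minimum at a vertex. Moreover, all the usual losses are strictly concave along the exchange of two partners (Remark \ref{fourcycles}). A counterexample must therefore place the global minimum on a longer cycle.

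In Theorem \ref{main} we answer the question for all continuous losses. A loss is exact in every Euclidean space if and only if, after removing functions of one variable, $-L$ is smooth and $-\partial_s\partial_tL$ is completely monotone. In particular, the only exact functions of the difference of the distances are the convex polynomials of degree at most two (Corollary \ref{differences}).

The method comes from the work of Guella \cite{Guella2024} on kernel tests of independence. His idea is that positivity has to be checked only on products of signed measures. One freezes all factors but one, applies a theorem of Schoenberg in the remaining variable, and uses the uniqueness of that representation to pass the positivity on to its coefficients. We connect this idea with \eqref{objective} in two steps. In Section \ref{cycles} we write a product measure as a single cycle, that is, as the direction of an edge of the Birkhoff polytope. In Section \ref{exact} we add points to the clouds that force the optimum onto that edge. Heavy landmark points are a familiar device in matching problems; what is needed here is a Euclidean construction that works for an arbitrary continuous loss. It only gives information on products of spheres, so in Section \ref{spheres} we run Guella's argument there, and the resulting expansion lets us pass to larger and larger spheres.

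In Section \ref{several} we treat the fused problem with several marginals. We close in Section \ref{diff} with the distances of M\'emoli, for which we show that exactness fails already in the plane whenever $p\neq2$ (Theorem \ref{plane}).

\section{Definitions}

This Section fixes the notation and states the results from the literature that we need. All signed measures have finite support.

\begin{center}
Energies and exact losses
\end{center}

For a continuous $L:[0,\infty)^n\to\R$ and signed measures $\sigma,\sigma'$ on $(\R^d)^n$ we set
$$
\E_L(\sigma,\sigma'):=\iint L(\|z_1-z_1'\|^2,\ldots,\|z_n-z_n'\|^2)\,d\sigma(z)\,d\sigma'(z'),\qquad \E_L(\sigma):=\E_L(\sigma,\sigma).
$$
Except in Section \ref{several} we have $n=2$. Once the points $x_i$ and $y_j$ are fixed, we identify a matrix $P$ with the measure $\sum P_{ij}\delta_{(x_i,y_j)}$, so that $\E_L(P)$ is \eqref{objective}. We write $\Pi(w,w')$ for the polytope of nonnegative matrices with row sums $w$ and column sums $w'$, and $\B_N$ for the doubly stochastic $N\times N$ matrices.

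\begin{definition}
A continuous $L:[0,\infty)^2\to\R$ is exact in $\R^d$ if, for every $N$ and every two clouds of $N$ distinct points of $\R^d$, the minimum of $\E_L$ on $\B_N$ is attained at a permutation matrix. It is exact if this holds for every $d$.
\end{definition}

\begin{remark}\label{integer}
The minima over $\B_N$ and over the permutations are continuous functions of the points, so repeated points may be allowed. Merging the repetitions, we see that if $L$ is exact and $w,w'$ are vectors of positive integers with the same sum, then the minimum of $\E_L$ on $\Pi(w,w')$ is attained at an integer matrix.
\end{remark}

We associate with $L$ the function
\begin{equation}\label{gL}
g_L(t):=\sum_{i=1}^nL(t_i\e_i)-(n-1)L(0)-L(t),
\end{equation}
which vanishes on the coordinate axes. The sum $\E_L+\E_{g_L}$ is constant on each set of measures with prescribed marginals, and it is zero on the measures whose $n$ marginals vanish. Thus minimizing $\E_L$ is the same as maximizing $\E_{g_L}$.

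\begin{center}
Positive definite independent kernels
\end{center}

A symmetric kernel $K$ is positive definite if $\iint K\,d\alpha\,d\alpha\geq0$ for every signed measure $\alpha$. It is conditionally negative definite (CND) if $\iint K\,d\alpha\,d\alpha\leq0$ whenever $\alpha$ has total mass zero. The square root of a CND kernel that vanishes on the diagonal satisfies the triangle inequality, and $|x-x'|^p$ is CND on $\R$ for $0<p\leq2$; see Chapter 3 of \cite{BCR}.

\begin{theorem}[\cite{Schoenberg}]\label{schoenberg}
Let $f:[-1,1]\to\R$ be continuous. The kernel $f(\langle x,x'\rangle)$ is positive definite on the unit sphere of every $\R^d$ if and only if $f(u)=\sum_{k\geq0}a_ku^k$ with $a_k\geq0$ and $\sum a_k<\infty$.
\end{theorem}

A smooth $f$ on $(0,\infty)^n$ is completely monotone if $(-1)^{|\gamma|}\partial^\gamma f\geq0$ for every multi-index $\gamma$. Following \cite{Guella2024}, $g$ is a Bernstein function of order $2$ if it is smooth on $(0,\infty)^n$ and $\partial_i\partial_jg$ is completely monotone whenever $i\neq j$. The next statement is contained in Theorems 4.7 and 6.10 of \cite{Guella2024}; for $n=2$ see also \cite{Guella2023}.

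\begin{theorem}\label{guella}
Let $n\geq2$ and let $g:[0,\infty)^n\to\R$ be continuous and zero on the coordinate axes. The following are equivalent:
\begin{enumerate}
\item[$(i)$] $\E_g(\mu_1\times\cdots\times\mu_n)\geq0$ for every $d$ and all signed measures $\mu_i$ on $\R^d$ of which at least two have total mass zero.
\item[$(ii)$] $\E_g(\sigma)\geq0$ for every $d$ and every signed measure $\sigma$ on $(\R^d)^n$ whose $n$ marginals vanish.
\item[$(iii)$] $g$ is a Bernstein function of order $2$.
\end{enumerate}
When $n=2$, they hold if and only if there is a finite nonnegative measure $\eta$ with
\begin{equation}\label{representation}
g(s,t)=\int_{[0,\infty)^2}(1-e^{-r_1s})\frac{1+r_1}{r_1}\,(1-e^{-r_2t})\frac{1+r_2}{r_2}\,d\eta(r),
\end{equation}
where the integrand is extended by continuity to $r_1r_2=0$.
\end{theorem}

\section{Product measures and cycles}\label{cycles}

For $N\geq2$ let $C$ be the cyclic permutation matrix with $C_{i,i+1}=1$, the indices being taken modulo $N$. Then
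\begin{equation}\label{cycle}
I-C=\sum_{i=1}^N\delta_{x_i}\times(\delta_{y_i}-\delta_{y_{i+1}}).
\end{equation}
A matrix in $\B_N$ that is supported on the support of $I+C$ has a constant diagonal, so these matrices form the segment $[I,C]$. This is an edge of $\B_N$ \cite{BalinskiRussakoff}. If $F$ is the sum of a quadratic form $G$ and an affine function, then
\begin{equation}\label{midpoint}
F\Big(\frac{I+C}{2}\Big)=\frac{F(I)+F(C)}{2}-\frac14\,G(I-C).
\end{equation}

\begin{lemma}\label{euler}
Let $\alpha$ and $\beta$ be integer valued measures of total mass zero on nonempty sets $X$ and $Y$. Then $\alpha\times\beta$ has the form \eqref{cycle} for some $N$ and some points $x_i\in X$, $y_i\in Y$, not necessarily distinct.
\end{lemma}

\begin{proof}
The measure $\alpha\times\beta$ is a finite sum of terms $(\delta_x-\delta_{x'})\times(\delta_y-\delta_{y'})$. Fix $x_*\in X$ and $y_*\in Y$. To each term assign the block of four pairs
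$$
(x_*,y_*),\quad(x,y),\quad(x',y'),\quad(x_*,y),
$$
and let $(x_i,y_i)$ be the concatenation of all the blocks. Each block is followed by $y_*$, so the two summands of \eqref{cycle} that involve $x_*$ cancel. The other two add up to the given term.
\end{proof}

By rational approximation and scaling, a quadratic form that is nonnegative on all measures \eqref{cycle} is therefore nonnegative on every product of two real measures of total mass zero.

The relation between vertex optimality and convexity along edges is classical \cite{Tardella}. We need the following version, with integer coefficients.

\begin{lemma}\label{tilt}
Let $G$ be a quadratic form on the $N\times N$ matrices and let $\theta>0$. Suppose that for every integer matrix $c$ the maximum of $G(P)+\theta\langle c,P\rangle$ on $\B_N$ is attained at a permutation. Then $G(I-C)\geq-\theta$.
\end{lemma}

\begin{proof}
Take $c=b(I+C)+\ell E_{11}$, where $E_{11}$ is the matrix unit, and let $F(P)=G(P)+\theta\langle c,P\rangle$. Choose the integer $\ell$ so that $|F(I)-F(C)|\leq\theta/2$; this does not depend on $b$. We have $\langle I+C,P\rangle=N$ for $P\in\{I,C\}$, and $\langle I+C,P\rangle\leq N-1$ for every other permutation. Hence for large $b$ the maximum is attained at $I$ or $C$, and it is at most $(F(I)+F(C))/2+\theta/4$. Now apply \eqref{midpoint}.
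\end{proof}

\begin{remark}\label{fourcycles}
Let $N=2$, $s=\|x_1-x_2\|^2$ and $t=\|y_1-y_2\|^2$. Then $\E_{g_L}(I)=\E_{g_L}(C)$ and $\E_{g_L}(I-C)=4g_L(s,t)$. By \eqref{midpoint}, an exact loss satisfies $g_L\geq0$. This condition alone is weak. For the loss $|\sqrt s-\sqrt t|^p$ we have $g_L>0$ on $(0,\infty)^2$ for every $p>0$.
\end{remark}

\section{PDI kernels on products of spheres}\label{spheres}

In this short Section we carry the argument of \cite{Guella2024} over to spheres. The corresponding expansion for positive definite kernels is in \cite{GMP}.

\begin{theorem}\label{spherethm}
Let $h:[-1,1]^2\to\R$ be continuous, with $h(1,v)=h(u,1)=0$ for all $u,v$. The following are equivalent:
\begin{enumerate}
\item[$(i)$] For every $d$ and all measures $\alpha,\beta$ of total mass zero on the unit sphere of $\R^d$,
$$
\iint h(\langle x,x'\rangle,\langle y,y'\rangle)\,d[\alpha\times\beta](x,y)\,d[\alpha\times\beta](x',y')\geq0.
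$$
\item[$(ii)$] There are $c_{kl}\geq0$ with $\sum c_{kl}<\infty$ such that
$$
h(u,v)=\sum_{k,l\geq1}c_{kl}(1-u^k)(1-v^l).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Relation $(ii)$ implies relation $(i)$ because each kernel $1-\langle x,x'\rangle^k$ is CND.

For the converse we begin with one variable. Let $\psi$ be continuous, with $\psi(1)=0$ and $\psi(\langle x,x'\rangle)$ CND on every sphere. Let $\alpha$ have total mass $a$, and let $\omega$ be the uniform probability on $M$ orthonormal vectors that are orthogonal to the support of $\alpha$. Testing with $\alpha-a\omega$ gives
$$
\iint\psi\,d\alpha\,d\alpha-a^2(1+1/M)\psi(0)\leq0.
$$
Letting $M\to\infty$, we see that $\psi(0)-\psi$ defines a positive definite kernel on every sphere. By Theorem \ref{schoenberg},
\begin{equation}\label{onevar}
\psi(u)=\sum_{k\geq1}a_k(1-u^k),\qquad a_k\geq0,\qquad\sum_{k\geq1}a_k=\psi(0).
\end{equation}
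Summable coefficients in such an expansion are unique.

Now assume $(i)$. For $\beta$ of total mass zero, the function
$$
\psi_\beta(u):=-\iint h(u,\langle y,y'\rangle)\,d\beta(y)\,d\beta(y')
$$
satisfies the hypotheses of \eqref{onevar}. Taking $\beta=\delta_y-\delta_{y'}$ we obtain
$$
h(u,v)=\sum_{k\geq1}a_k(v)(1-u^k),\qquad 0\leq a_k(v)\leq h(0,v).
$$
For a general $\beta$, uniqueness shows that the $k$-th coefficient of $\psi_\beta$ is $-\iint a_k(\langle y,y'\rangle)\,d\beta\,d\beta$. This number is nonnegative, so $a_k$ defines a CND kernel on every sphere, and $a_k(1)=0$. The function $a_k$ is continuous, because the triangle inequality gives
$$
\big|\sqrt{a_k(\cos\phi)}-\sqrt{a_k(\cos\phi')}\big|\leq\sqrt{h(0,\cos(\phi-\phi'))}.
$$
Applying \eqref{onevar} to each $a_k$ we obtain $(ii)$, with $\sum c_{kl}=h(0,0)$.
\end{proof}

\section{Exact losses in all Euclidean spaces}\label{exact}

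The next Lemma shows that additional points can simulate a linear term in the energy.

\begin{lemma}\label{anchors}
Let $L$ be exact and $g=g_L$. Let $s_1,s_2,t_1,t_2>0$, write $g_{ab}:=g(s_a,t_b)$, and suppose that
$$
\kappa:=g_{11}>0,\qquad\Delta:=g_{11}+g_{22}-g_{12}-g_{21}>0.
$$
Let $x_1,\ldots,x_N$ and $y_1,\ldots,y_N$ be vectors with $\|x_i\|^2=s_2-s_1/2$ and $\|y_j\|^2=t_2-t_1/2$. Assume that the least eigenvalues of their Gram matrices are at least $N(s_2-s_1)^2/(2s_1)$ and $N(t_2-t_1)^2/(2t_1)$, respectively. Then $\E_g(I-C)\geq-2\Delta$.
\end{lemma}

\begin{proof}
We verify the hypothesis of Lemma \ref{tilt} with $G=\E_g$ and $\theta=2\Delta$. Fix an integer matrix $c$.

\emph{The enlarged clouds.} Let $\Lambda:=\{1,\ldots,N\}^2$, let $\Phi$ be a set of $D$ further indices, called fillers, and put $A:=\Lambda\cup\Phi$. We add to the two clouds points $a_e$ and $b_e$, $e\in A$, such that
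\begin{align*}
\|a_e-a_f\|^2&=s_1\quad(e\neq f), & \|x_k-a_e\|^2&=\begin{cases}s_1,&e=(k,j)\text{ for some }j,\\ s_2,&\text{otherwise},\end{cases}\\
\|b_e-b_f\|^2&=t_1\quad(e\neq f), & \|y_l-b_e\|^2&=\begin{cases}t_1,&e=(i,l)\text{ for some }i,\\ t_2,&\text{otherwise}.\end{cases}
\end{align*}
To see that this is possible, take orthonormal vectors $\e_e$, $e\in A$, and put $a_e=\sqrt{s_1/2}\,\e_e$ and $\rho=(s_2-s_1)/\sqrt{2s_1}$. Let $\Gamma$ be the Gram matrix of the $x_k$. By hypothesis there are vectors $z_k$, orthogonal to all the $\e_e$, with Gram matrix $\Gamma-N\rho^2I$. The vectors $z_k+\rho\sum_j\e_{(k,j)}$ have Gram matrix $\Gamma$ and lie at the required distances from the $a_e$, so we may use them as the $x_k$. The second cloud is built in the same way.

Both clouds receive the same weights $w$. The $N$ old points and the fillers have weight $1$, and
$$
w_{(i,j)}:=R(Ni+j)+c_{ij},
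$$
where $R$ is an integer with $R\geq4+4\max|c_{ij}|$ and $R\geq8\Delta/\kappa$. The weights on $\Lambda$ differ from each other, and from $1$, by at least $R/2$. Let $W$ be the total weight. By Remark \ref{integer}, some integer matrix $\pi_*$ maximizes $\E_g$ on $\Pi(w,w)$.

\emph{Old points are matched with old points.} View an integer matrix $\pi\in\Pi(w,w)$ as a list of $W$ pairs. Call a pair plain if both of its entries are fillers. The number $E$ of the remaining pairs is bounded independently of $D$ and $\pi$. Let $m$ be the number of pairs of type (old, new). There are then $m$ pairs of type (new, old) and $N-m$ of type (old, old).

Since fillers have weight $1$, two different plain pairs contribute $\kappa$ to $\E_g(\pi)$. A plain pair and a pair that is not plain contribute $g_{22}$, $g_{21}$, $g_{12}$ or $g_{11}$, according to the type of the latter. Therefore, as $D\to\infty$ and uniformly in $\pi$,
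\begin{align*}
\E_g(\pi)&=\kappa(W-E)(W-E-1)+2(W-E)\big[E\kappa+N(g_{22}-\kappa)-m\Delta\big]+O(1)\\
&=\kappa W(W-1)+2WN(g_{22}-\kappa)-2Wm\Delta+O(1).
\end{align*}
Fix $D$ so large that every integer maximizer has $m=0$. Then $\pi_*=P_*\oplus Q_*$, where $P_*$ is a permutation of the old points.

\emph{The new points produce the linear term.} Consider any $P\oplus Q\in\Pi(w,w)$ with $P\in\B_N$, and write $e=(i(e),j(e))$ for $e\in\Lambda$. Terms that depend only on the marginals are constant, so
$$
\E_g(P\oplus Q)=\mathrm{const}+\E_g(P)+\kappa\sum_{e,f\in A}Q_{ef}^2+2\Delta\sum_{e,f\in\Lambda}Q_{ef}P_{i(e)j(f)}.
$$
Let $\varepsilon$ be the sum of the entries $Q_{ef}$ with $w_e\neq w_f$. As $Q_{ef}\leq\min(w_e,w_f)$,
$$
\sum_{e\in A}w_e^2-\sum_{e,f\in A}Q_{ef}^2=\sum_{e,f\in A}Q_{ef}\Big(\frac{w_e+w_f}{2}-Q_{ef}\Big)\geq\frac12\sum_{e,f\in A}Q_{ef}|w_e-w_f|\geq\frac{R\varepsilon}{4}.
$$
We also have $\sum_{e,f\in\Lambda}Q_{ef}P_{i(e)j(f)}\leq\sum_{i,j}w_{(i,j)}P_{ij}+\varepsilon$. Since $\kappa R\geq8\Delta$, it follows that $\E_g(P\oplus Q)\leq\E_g(P\oplus Q_0)$, where $Q_0$ is the diagonal matrix with entries $w_e$.

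The sum $\sum_{i,j}(Ni+j)P_{ij}$ is constant on $\B_N$, hence
$$
\E_g(P\oplus Q_0)=\mathrm{const}+\E_g(P)+2\Delta\langle c,P\rangle.
$$
Finally, $\E_g(P\oplus Q_0)\leq\E_g(\pi_*)\leq\E_g(P_*\oplus Q_0)$ for every $P\in\B_N$. So the permutation $P_*$ maximizes $\E_g(P)+2\Delta\langle c,P\rangle$, as required.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $L:[0,\infty)^2\to\R$ be continuous. The following conditions are equivalent, where $(ii)$, $(iii)$ and $(iv)$ refer to all finite clouds in all Euclidean spaces and to all positive weights $w,w'$ with the same sum:
\begin{enumerate}
\item[$(i)$] The loss $L$ is exact.
\item[$(ii)$] The minimum of $\E_L$ on $\Pi(w,w')$ is attained at a vertex.
\item[$(iii)$] The minimum of $\E_L(P,Q)$ over $P,Q\in\Pi(w,w')$ is attained with $P=Q$.
\item[$(iv)$] The energy $\E_L$ is concave on $\Pi(w,w')$.
\item[$(v)$] The function $g_L$ has the representation \eqref{representation}.
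\item[$(vi)$] The function $g_L$ is a Bernstein function of order $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{guella}, relations $(v)$ and $(vi)$ are equivalent and imply relation $(iv)$.

Relation $(iv)$ gives $\E_L(P-Q)\leq0$, that is, $2\E_L(P,Q)\geq\E_L(P)+\E_L(Q)$, and so it implies relation $(iii)$. This observation goes back to \cite{Konno}.

Assume $(iii)$, let $(P,P)$ be a minimizer, and write $P=\sum\lambda_kP_k$ with vertices $P_k$ and $\lambda_k>0$. Then $\E_L(P)$ is an average of the numbers $\E_L(P_k,P_l)$, none of which is smaller than $\E_L(P)$. Thus $\E_L(P_1)=\E_L(P)$, which gives relation $(ii)$. Relation $(ii)$ implies relation $(i)$ by the theorem of Birkhoff.

It remains to prove that relation $(i)$ implies relation $(vi)$. Let $g=g_L$. We have $g\geq0$ by Remark \ref{fourcycles}, and we may assume that $g\not\equiv0$.

Call $(s_0,t_0)\in(0,\infty)^2$ an interaction point if each of its neighborhoods contains a rectangle on which the mixed difference of $g$ is not zero. Such a point exists. Otherwise, by compactness and subdivision, all mixed differences in $(0,\infty)^2$ would vanish, and then $g\equiv0$ because $g$ is continuous and zero on the axes.

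Let $(s_0,t_0)$ be an interaction point, and let $\{s_1,s_2\}\times\{t_1,t_2\}$ be the corners of such a rectangle. Exchanging $t_1$ and $t_2$ if necessary, we have $\Delta>0$. Then $g_{11}+g_{22}>0$ because $g\geq0$, and exchanging both pairs if necessary we also have $\kappa>0$.

Take linearly independent unit vectors $u_1,\ldots,u_N$ and linearly independent unit vectors $u_1',\ldots,u_N'$. If the rectangle is close enough to $(s_0,t_0)$, Lemma \ref{anchors} applies to $x_i=\sqrt{s_2-s_1/2}\,u_i$ and $y_j=\sqrt{t_2-t_1/2}\,u_j'$. As the rectangle shrinks to $(s_0,t_0)$, we have $\Delta\to0$ and $\|x_i-x_k\|^2\to s_0(1-\langle u_i,u_k\rangle)$, and likewise for the $y_j$. Hence the function
$$
h(u,v):=g\big(s_0(1-u),\,t_0(1-v)\big)
$$
satisfies
$$
\sum_{i,j,k,l}h(\langle u_i,u_k\rangle,\langle u_j',u_l'\rangle)(I-C)_{ij}(I-C)_{kl}\geq0.
$$
Any list of unit vectors is a limit of linearly independent lists in a larger space, so this holds for all unit vectors. By Lemma \ref{euler}, $h$ satisfies relation $(i)$ of Theorem \ref{spherethm}. Therefore
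\begin{equation}\label{expansion}
g(s,t)=\sum_{k,l\geq1}c_{kl}\Big[1-\Big(1-\frac{s}{s_0}\Big)^k\Big]\Big[1-\Big(1-\frac{t}{t_0}\Big)^l\Big],\qquad c_{kl}\geq0,
\end{equation}
on $[0,2s_0]\times[0,2t_0]$.

The coefficients are not all zero, since $(s_0,t_0)$ is an interaction point. So $\partial_s\partial_tg$ is a nonzero analytic function on $(0,2s_0)\times(0,2t_0)$, and every point of this rectangle is an interaction point. Iterating, every point of $(0,\infty)^2$ is an interaction point.

Consequently an expansion \eqref{expansion} holds around every $(s_0,t_0)\in(0,\infty)^2$. It shows that $g$ is smooth and that
$$
(-1)^{k+l}\partial_s^k\partial_t^lg(s_0,t_0)=k!\,l!\,c_{kl}\,s_0^{-k}t_0^{-l}\geq0,\qquad k,l\geq1.
$$
This is relation $(vi)$.
\end{proof}

For the losses of product form that are used in computations \cite{PCS}, the usual sufficient condition is thus also necessary.

\begin{corollary}
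Let $L(s,t)=f_1(s)+f_2(t)-h_1(s)h_2(t)$, where all four functions are continuous and $h_1,h_2$ are not constant. Then $L$ is exact if and only if $h_1,h_2$ are smooth on $(0,\infty)$ and either $h_1',h_2'$ or $-h_1',-h_2'$ are both completely monotone.
\end{corollary}

\begin{proof}
Here $g_L=(h_1-h_1(0))(h_2-h_2(0))$. It is smooth if and only if both factors are, and then $\partial_s\partial_tg_L=h_1'(s)h_2'(t)$. If this product is completely monotone, fix each variable in turn at a point where the product is positive. The converse is clear.
\end{proof}

\section{Exact losses with several marginals}\label{several}

The problem with $n$ marginals was studied in \cite{Beier}. In its fused form, a linear term is added to the energy. For $n\geq3$ the vertices of the set of couplings need not be given by permutations, so we ask for vertex solutions. The cycles used below reach only a part of the measures with vanishing marginals, and the reduction to product measures in Theorem \ref{guella} supplies the rest.

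\begin{theorem}\label{multi}
Let $n\geq2$ and let $L:[0,\infty)^n\to\R$ be continuous. The following conditions are equivalent:
\begin{enumerate}
\item[$(i)$] For all $d$ and $N$, all sets $X_1,\ldots,X_n\subset\R^d$ of $N$ points, and every $c:\prod X_i\to\R$, the minimum of $\E_L(\pi)+\int c\,d\pi$ over the couplings of the counting measures is attained at a vertex.
\item[$(ii)$] For every $d$, the energy $\E_L$ is concave on the couplings of any $n$ finitely supported probabilities on $\R^d$.
\item[$(iii)$] The function $g_L$ is a Bernstein function of order $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Relation $(iii)$ implies relation $(ii)$ by Theorem \ref{guella}, and relation $(ii)$ clearly implies relation $(i)$.

Assume $(i)$. Take $x_1,\ldots,x_N\in\R^d$ and $y_1,\ldots,y_N\in(\R^d)^{n-1}$, and suppose first that in each of the $n$ factors the $N$ points are distinct. The couplings carried by $Z:=\{(x_i,y_j):j\in\{i,i+1\}\}$ form the segment $[I,C]$. Hence every vertex other than $I$ and $C$ gives positive mass to the complement of $Z$.

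Let $c$ be equal to $b$ outside $Z$, to $\ell$ at $(x_1,y_1)$, and to zero elsewhere. Choose $\ell\in\R$ so that the objective has the same value at $I$ and $C$, and then $b$ so large that it is greater at all other vertices. By $(i)$, $I$ and $C$ are minimizers, so \eqref{midpoint} gives $\E_{g_L}(I-C)=-\E_L(I-C)\geq0$. By continuity this also holds with repeated points.

By Lemma \ref{euler}, $\E_{g_L}(\alpha\times\beta)\geq0$ for all $\alpha$ on $\R^d$ and $\beta$ on $(\R^d)^{n-1}$ of total mass zero. This covers every product $\mu_1\times\cdots\times\mu_n$ in which $\mu_1$ and one other factor have total mass zero. Any index can play the role of the first, so Theorem \ref{guella} gives relation $(iii)$.
\end{proof}

\section{Losses based on differences}\label{diff}

Most losses in use are functions of the difference of two distances, or of two powers of distances. Only the quadratic ones can be exact.

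\begin{corollary}\label{differences}
Let $\ell:\R\to\R$ be continuous and not affine, and let $q>0$. The loss $\ell(s^{q/2}-t^{q/2})$ is exact if and only if $\ell$ is a convex quadratic polynomial and $q\leq2$.
\end{corollary}

\begin{proof}
Put $u=s^{q/2}$ and $v=t^{q/2}$. If the loss is exact, then $g_L$ is smooth by Theorem \ref{main}. Its mixed derivative in $(u,v)$, in the sense of distributions, is $\ell''(u-v)$. Hence $\ell$ is smooth, and
$$
\partial_s\partial_tg_L=\frac{q^2}{4}\,\ell''(u-v)\,(uv)^{1-2/q}
$$
is nonnegative and nonincreasing in each variable.

Let $z<z'$. Comparing the points $(v+z,v)$ and $(v+z',v)$ as $v\to\infty$ gives $\ell''(z')\leq\ell''(z)$. Comparing $(u,u-z')$ and $(u,u-z)$ as $u\to\infty$ gives the reverse inequality. So $\ell''$ is a positive constant, and monotonicity forces $q\leq2$.

Conversely, in that case $g_L$ is a positive multiple of $(st)^{q/2}$, which is a Bernstein function of order $2$.
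\end{proof}

The clouds in Lemma \ref{anchors} have large dimension. For the losses
$$
L_p(s,t):=|\sqrt s-\sqrt t|^p,\qquad p>0,
$$
we now replace them by planar clouds.

Let $\Gamma$ be a simple closed curve made of edges of a square grid of side $2$ that is parallel to the axes. Let $x_1,\ldots,x_N$ be points of $\Gamma$, in cyclic order, which include all the grid vertices on $\Gamma$. Let $y_i$ be the midpoint of $[x_{i-1},x_i]$. We call this pair of clouds a subdivided polygon.

\begin{lemma}\label{polygon}
If $L_p$ is exact in $\R^2$, then $\E_{L_p}(I-C)\leq0$ for every subdivided polygon.
\end{lemma}

\begin{proof}
Let $c(x,y):=|x^1-y^1|^p+|x^2-y^2|^p$, and regard $c$ as the matrix with entries $c(x_k,y_i)$. For fixed $i$, the minimum of $c(x_k,y_i)$ is attained exactly at $k=i-1$ and $k=i$. Indeed, say that $y_i$ lies on a horizontal edge, and let $r=\|x_i-y_i\|\leq1$. The other $x_k$ on the same horizontal line are farther than $r$ from $y_i$. Points on other horizontal grid lines differ from $y_i$ by at least $2$ in the second coordinate. The remaining points lie on vertical grid lines, so they differ from $y_i$ by at least $r$ in the first coordinate and also differ in the second. Consequently $I$ and $C$ are the only permutations that minimize $\langle c,P\rangle$.

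Suppose that $\E_{L_p}(I-C)>0$. Slide $y_1$ along its edge by $\tau\in[-\tau_0,\tau_0]$. If $\tau_0$ is small, then $\E_{L_p}(I-C)>0$ on the whole interval, and the function $F=\langle c,\cdot\rangle$ has the following two properties:
\begin{enumerate}
\item[(a)] $F(P)>\max(F(I),F(C))$ for all other permutations $P$ and all $\tau$;
\item[(b)] $F(I)-F(C)$ has opposite signs at $\tau=\pm\tau_0$.
\end{enumerate}

Add to both clouds the points $a_1=R\e_1$ and $a_2=2R\e_2$, each repeated $M$ times. Consider a plan that sends each $a_k$ to itself and couples the old points by $P\in\B_N$. Its energy is
$$
F_{R,M}(P):=\E_{L_p}(P)+2M\langle c_R,P\rangle,\qquad c_R(x,y):=\sum_{k=1}^2\big|\,\|x-a_k\|-\|y-a_k\|\,\big|^p.
$$
As $R\to\infty$, $c_R\to c$ uniformly on bounded sets. So $F_{R,M}$ satisfies (a) and (b) if $R$, and then $M$, are large. By (b) there is a $\tau$ with $F_{R,M}(I)=F_{R,M}(C)$. By (a) and \eqref{midpoint}, the plan given by $(I+C)/2$ then has smaller energy than every permutation that preserves the three classes: the old points, the copies of $a_1$, and the copies of $a_2$. Its energy is at most $KM$, with $K$ independent of $R$ and $M$.

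Now take a permutation that does not preserve the classes. At least $(M-N)/2$ copies of $a_1$ are matched with copies of the same point $a_k$. The distances from the three classes to $a_1$ are $R+O(1)$, $0$ and $\sqrt5R$. Their distances to $a_2$ are $2R+O(1)$, $\sqrt5R$ and $0$. If $k=1$, let $(u,v)$ be a matched pair whose entries lie in different classes. If $k=2$, let $(u,v)$ be a matched pair in which $u$ is an old point. In both cases
$$
\big|\,\|u-a_1\|-\|v-a_k\|\,\big|\geq R/2
$$
for large $R$. The energy of the permutation is therefore at least $(M-N)(R/2)^p/2$, which exceeds $KM$ for large $R$ and $M$.

Thus no permutation is optimal. By Remark \ref{integer}, $L_p$ is not exact in $\R^2$.
\end{proof}

\begin{theorem}\label{plane}
Let $p>0$ and $d\geq2$. The loss $L_p$ is exact in $\R^d$ if and only if $p=2$. On the other hand, $L_p$ is exact in $\R$ for every $1\leq p\leq2$.
\end{theorem}

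\begin{proof}
The loss $L_2$ is exact by Corollary \ref{differences}. For $p\neq2$ it suffices, by Lemma \ref{polygon}, to find a subdivided polygon with $\E_{L_p}(I-C)>0$. Put $v_i:=x_i-y_i$ and
$$
H(z,w):=\big|\,\|z+w\|-\|z\|\,\big|^p\leq\|w\|^p.
$$
Since $I-C=\sum_i(\delta_{y_i+v_i}-\delta_{y_i-v_i})\times\delta_{y_i}$, we have $\E_{L_p}(I-C)=\sum_{i,j}T_{ij}$, where, with $z=y_i-y_j$,
\begin{equation}\label{Tij}
T_{ij}=H(z,v_i-v_j)+H(z,v_j-v_i)-H(z,v_i+v_j)-H(z,-v_i-v_j).
\end{equation}

\emph{The case $p<2$.} For an integer $K\geq2$, let $\Gamma$ have the consecutive corners
$$
(-2,0),\ (2K^2,0),\ (2K^2,2),\ (0,2),\ (0,2K),\ (2,2K),\ (2,2K+2),\ (-2,2K+2).
$$
It contains the grid edges
$$
A_1=[0,2]\times\{0\},\qquad A_2=[0,2]\times\{2K\},\qquad A_3=[2K^2-2,2K^2]\times\{2\},
$$
which it traverses in the directions $\epsilon_a\e_1$, with $(\epsilon_1,\epsilon_2,\epsilon_3)=(1,1,-1)$. Divide each of these three edges into $m$ equal parts, and leave the other edges undivided.

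The function $H$ is H\"older continuous of order $\min(1,p)$ in $w$ for $\|w\|\leq2$, uniformly in $z$. Hence the terms \eqref{Tij} that involve an undivided edge contribute $O(m^{1-\min(1,p)})=o(m^{2-p})$ in total. If $y_i\in A_a$ and $y_j\in A_b$, then
$$
T_{ij}=-\epsilon_a\epsilon_b\big[H(z,2\e_1/m)+H(z,-2\e_1/m)\big].
$$
It follows that
$$
\lim_{m\to\infty}m^{p-2}\,\E_{L_p}(I-C)=-2^{p+1}\sum_{a,b=1}^3\epsilon_a\epsilon_bJ_{ab},
$$
where $J_{ab}$ is the mean of $(|z^1|/\|z\|)^p$ over $z=y-y'$, with $y\in A_a$ and $y'\in A_b$. We have $J_{aa}=1$. As $K\to\infty$, $J_{12}\to0$ and $J_{13},J_{23}\to1$. The sum therefore tends to $3-4=-1$, and the energy is positive if $K$, and then $m$, are large.

\emph{The case $p>2$.} For an odd $K\geq3$, let $\Gamma$ have the consecutive corners
$$
(-1,0),\ (1,0),\ (1,2),\ (-K,2),\ (-K,K+1),\ (K,K+1),\ (K,-2),\ (-1,-2).
$$
Leave the first edge undivided and give it the index $0$, so that $y_0=0$ and $v_0=\e_1$. Divide every grid edge of the remaining arc $\Gamma'$ into $m$ equal parts.

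The terms with $i,j\neq0$ contribute $O(m^{2-p})$, which tends to zero, and $T_{00}=-2^{p+1}$. The function $H$ is Lipschitz in $w$ for $\|w\|\leq2$, uniformly in $z$, and it is $C^1$ where $z+w\neq0$. Thus \eqref{Tij} gives
$$
\lim_{m\to\infty}\E_{L_p}(I-C)=-2^{p+1}+2\int_{\Gamma'}\big\langle\nabla_wH(z,-\e_1)-\nabla_wH(z,\e_1),\,dz\big\rangle.
$$
Let $\omega(z):=\operatorname{sgn}(z^1)(|z^1|/\|z\|)^{p-1}$. The gradients are bounded, and
$$
\nabla_wH(z,\pm\e_1)=\pm p\,\omega(z)\,z/\|z\|+o(1)\qquad\text{as }\|z\|\to\infty.
$$
So, as $K\to\infty$, the limit equals $-4p\int_{\Gamma'}\omega\,d\|z\|+o(K)$.

In this integral, each of the two sides at heights $\pm2$ contributes $-K+o(K)$. The two long vertical sides contribute at most $O(1)$, because $\omega\,d\|z\|\leq0$ on them except on a piece of length $2$. The top side contributes at most the total variation of $\|z\|$ along it, which is $2(\sqrt2-1)K+O(1)$. Hence the integral is less than $-K$ for large $K$, and the energy is positive if $K$, and then $m$, are large.

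\emph{The line.} For real numbers $a=x-x'$ and $b=y-y'$ we have
$$
\big||a|-|b|\big|^p=|a+b|^p+|a-b|^p-(|a|+|b|)^p.
$$
Let $1\leq p\leq2$, and let $\sigma$ be a signed measure on $\R\times\R$ with vanishing marginals. The first two kernels on the right are CND, so their double integrals against $\sigma$ are nonpositive. The function $(s+t)^p-s^p-t^p$ is a Bernstein function of order $2$, and on any finite subset of $\R$ the kernel $|x-x'|$ is a squared Euclidean distance. By Theorem \ref{guella}, the double integral of $(|a|+|b|)^p$ is nonnegative. Thus $\E_{L_p}$ is concave on $\B_N$, and $L_p$ is exact in $\R$.
\end{proof}

\begin{remark}
The last part of Theorem \ref{plane} shows that a loss can be exact in one fixed dimension without satisfying Theorem \ref{main}. We do not determine the exact losses in each fixed dimension, and we do not know whether $L_p$ is exact in $\R$ for $p\notin[1,2]$. We also leave open whether the linear term can be removed from Theorem \ref{multi} when $n\geq3$.
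\end{remark}

\end{document}
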